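# A short proof of the uniqueness theorem for the qc Yamabe equation on 3-Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Minchev and Vassilev determined all quaternionic contact (qc) structures of constant qc scalar curvature in the conformal class of a compact locally 3-Sasakian manifold. We give a short proof of their theorem, the same in all dimensions. It uses one commutation formula on the 3-Sasakian background, Bessel's inequality, and Obata's Riemannian eigenvalue theorem.

## 1. Introduction

As usual, two qc contact forms $\eta=(\eta_1,\eta_2,\eta_3)$ are identified if they differ by an $SO(3)$-valued function.

**Theorem.** *Let $(M,\eta)$ be a compact connected locally 3-Sasakian qc manifold of dimension $4n+3$, $n\ge1$, with qc scalar curvature $16n(n+2)$. Let $h>0$ be a smooth function such that $h^{-1}\eta$ has constant qc scalar curvature. Then one of the following holds.*

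1. *The function $h$ is constant.*
2. *$(M,\eta)$ is the standard 3-Sasakian unit sphere in $\mathbb H^{n+1}$, and in suitable coordinates $(x_0,\dots,x_n)$,*
$$h=\kappa\,|\cosh t+x_0\sinh t|^2\qquad(\kappa,t>0).$$
*Moreover, $h^{-1}\eta$ is a constant multiple of the pullback of $\eta$ by a conformal qc automorphism.*

*In both cases $h^{-1}\eta$ is locally 3-Sasakian up to a homothety.*

This contains both main theorems of [IMV23], Theorems 1.1 and 1.3 in the arXiv version.

### Previous work

The Riemannian prototype is due to Obata [O71]. The CR version is due to Jerison and Lee [JL] on the sphere and to X. Wang [W15] in general. Ivanov, Minchev and Vassilev treated the qc problem under an integrability assumption [IMV14], in dimension seven [IMV10], and finally in full [IMV23]. Theirs is the only proof of the full theorem that I know. The variational arguments in [IMV12, Y] classify only minimizers, and only on the model spaces.

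The proof in [IMV23] has two parts.

- The first part computes with the Biquard connection of the *unknown* structure. It uses two torsion tensors and their conformal transformation laws, the contracted Bianchi identities of [IMV14], and divergence formulas from [IMV10]. Positivity comes from two auxiliary 3-tensors and a $7\times7$ matrix.
- The second part uses the structure theory of qc-Einstein manifolds, the theory of qc vector fields, and a qc Lichnerowicz–Obata theorem.

### What is new

The theorem is known, and the contribution is a proof that needs none of the tools just listed. There are three simplifications.

- The Hessian of $h$ is never split into irreducible components. We subtract only a quaternionic scalar from it. The required divergences then all involve the same vector field $N$ (Lemma 1).
- Positivity follows from Bessel's inequality and one completed square (Proposition 2).
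- The resulting equations directly give an eigenfunction of the *Riemannian* Laplacian and an explicit formula for $h$. We never have to show separately that the new structure is qc-Einstein.

The strategy of finding a vector field with nonnegative divergence is that of Obata and Jerison–Lee. Our vector field is modelled on [JL, (4.2)]. Wang [W21] showed that the CR computation can be done on a fixed curved background. Lin [L] uses a vector field of the same shape on the flat octonionic Heisenberg group, including analogues of our $G_s$, and obtains positivity from an auxiliary 3-tensor. The function $f$ below, and the idea that it produces a first eigenfunction, have counterparts in [IMV23].

### Results used

Besides the basic facts of 3-Sasakian geometry recalled in Section 2, we use two results.

**(A) The qc Yamabe equation** [Biq]. If $\eta$ has qc scalar curvature $16n(n+2)$, then the qc scalar curvature of $h^{-1}\eta$ is
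$$4(n+2)\big(\Delta h-(n+2)h^{-1}|\nabla h|^2+4nh\big).$$
Here $\nabla h$ is the horizontal gradient and $\Delta$ is the sub-Laplacian of $\eta$.

**(B) Obata's eigenvalue theorem** [O62]. Let $(M^m,g)$ be a compact connected Riemannian manifold with $\operatorname{Ric}=(m-1)g$. If $\Delta_g\phi=-m\phi$ for some $\phi\not\equiv0$, then $M$ is isometric to the unit sphere and $\phi$ is the restriction of a linear function.

## 2. Calculus on a 3-Sasakian manifold

The index $s$ runs over $1,2,3$, and the index $a$ over $0,1,2,3$. For the following standard facts see [BG, Chapter 13].

The manifold $M$ carries a Riemannian metric $g=\langle\cdot,\cdot\rangle$ with $\operatorname{Ric}^g=(4n+2)g$. Locally, its metric cone has parallel orthogonal complex structures $J_1,J_2,J_3=J_1J_2$. The Reeb fields $\xi_s=J_s(r\partial_r)$ are orthonormal Killing fields on $M$, and $\eta_s=\langle\xi_s,\cdot\rangle$. Their flows preserve $H=\ker\eta$. Put $I_s=J_s|_H$.

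Let $D$ be the Levi-Civita connection. For horizontal fields $X,X'$ set
$$\nabla_XX'=(D_XX')_H,\qquad \nabla_{\xi_s}X=[\xi_s,X].$$
This metric connection on $H$ is pulled back from the local quaternionic Kähler quotient. For horizontal $X,X'$ it satisfies
$$\nabla_XI_s=0,\qquad [X,X']=\nabla_XX'-\nabla_{X'}X-2\sum_s\langle I_sX,X'\rangle\xi_s,\qquad \operatorname{Ric}^\nabla=(4n+8)g|_H. \tag{1}$$

Put $I_0=1$ and regard a quaternion $q=\sum_aq_aI_a$ as an endomorphism of $H$. Its transpose is its conjugate $\bar q$, and $q\bar q=|q|^2=\sum_a q_a^2$. For a symmetric endomorphism $A$ of $H$ and $X\in H$,
$$\operatorname{tr}(qA)=q_0\operatorname{tr}A,\qquad \langle qX,I_aX\rangle=q_a|X|^2. \tag{2}$$

Let $(e_i)$ be an orthonormal frame of $H$. For a horizontal field $Z$ and a symmetric endomorphism field $A$, put
$$\operatorname{div}Z=\sum_i\langle\nabla_{e_i}Z,e_i\rangle,\qquad \operatorname{div}A=\sum_i(\nabla_{e_i}A)e_i.$$
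Since $D_{\xi_s}\xi_s=0$, the function $\operatorname{div}Z$ is the Riemannian divergence of $Z$. The sub-Laplacian is $\Delta u=\operatorname{div}\nabla u$, and the Riemannian Laplacian is $\Delta_g=\Delta+\sum_s\xi_s^2$. Since the flow of $\xi_s$ preserves $g$ and $H$,
$$\nabla_{\xi_s}\nabla u=\nabla(\xi_su),\qquad \xi_s\Delta u=\Delta(\xi_su).$$

Write $\nabla^2u$ for the endomorphism $X\mapsto\nabla_X\nabla u$ of $H$. By (1),
$$S_u=\nabla^2u+\sum_s(\xi_su)I_s$$
is symmetric. Hence, by (2),
$$\operatorname{div}(I_s\nabla u)=4n\,\xi_su. \tag{3}$$

The commutation formula we need is
$$\operatorname{div}S_u=\nabla\Delta u+(4n+8)\nabla u-3\sum_sI_s\nabla(\xi_su). \tag{4}$$
To prove it, note that (1) and the definition of curvature give
$$(\nabla_{e_i}\nabla^2u)X=(\nabla_X\nabla^2u)e_i+R^\nabla(e_i,X)\nabla u-2\sum_s\langle I_se_i,X\rangle\nabla(\xi_su).$$
Pairing with $e_i$ and summing over $i$ gives
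$$\Big\langle\nabla\Delta u+(4n+8)\nabla u-2\sum_sI_s\nabla(\xi_su),\,X\Big\rangle.$$
The term $\sum_s(\xi_su)I_s$ of $S_u$ contributes a further $\sum_s\langle I_sX,\nabla(\xi_su)\rangle=-\sum_s\langle I_s\nabla(\xi_su),X\rangle$. This proves (4).

## 3. The divergence inequality

Let $h$ be as in the Theorem, and put
$$p=\nabla h,\qquad \rho=\frac{|p|^2}{2h}.$$
Evaluating (A) at a minimum of $h$ shows that the scalar curvature of $h^{-1}\eta$ is positive. After multiplying $h$ by a constant, we may therefore assume
$$\Delta h=(2n+4)\rho+4n(1-h). \tag{5}$$

Define
$$f=f_0=1+h+\frac\rho2,\qquad f_s=\xi_sh,\qquad F=\sum_af_aI_a,$$
and four horizontal vector fields
$$G_a=2h\nabla f_a-\bar I_aFp. \tag{6}$$
The aim of this section is to show that all $G_a$ vanish.

Let $C$ be the symmetric endomorphism $S_h-(f+\rho-2h)$. By the definition of $S_h$ and by (5),
$$\nabla^2h=C+\rho-2h+\bar F,\qquad \operatorname{tr}C=(4-4n)\rho. \tag{7}$$
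Differentiating $\rho$ gives $h\nabla\rho=(\nabla^2h)^Tp-\rho p$ and $h\,\xi_s\rho=\langle\nabla f_s,p\rangle-\rho f_s$. In terms of (6), these say
$$G_0=Cp,\qquad \langle G_s,p\rangle=2h^2\,\xi_s\rho. \tag{8}$$
The symmetric endomorphism $C+\rho-2h$ has trace $4\rho-8nh$. So (2) and (7) give
$$\operatorname{tr}(F\nabla^2h)=4n|F|^2+(4\rho-8nh)f,\qquad \operatorname{tr}(I_sF\nabla^2h)=-(4\rho-8nh)f_s. \tag{9}$$

Finally, put
$$\tau=\operatorname{tr}(C^2+\rho C),\qquad N=\frac1{2h}\sum_aI_aG_a=\sum_aI_a\nabla f_a-\frac2hFp,$$
and introduce the weighted divergence
$$\operatorname{div}_hZ=h^{2n+4}\operatorname{div}(h^{-2n-4}Z)=\operatorname{div}Z-\frac{2n+4}h\langle p,Z\rangle.$$

**Lemma 1.** *We have*
$$\operatorname{div}_h(CI_ap)=\delta_{a0}\,\tau-3\langle N,I_ap\rangle,\qquad \operatorname{div}_hG_s=\langle N,I_sp\rangle.$$

*Proof.* By (5) and $\rho=2(f-1-h)$,
$$\Delta h+(4n+8)h-(f+\rho-2h)=(4n+5)f+(4-4n)h-6.$$
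Use (4), and then $2h\nabla f=Cp+Fp$, to get
$$\begin{aligned}
\operatorname{div}C&=(4n+8)\nabla f+(4-4n)p-3\sum_aI_a\nabla f_a\\
&=\frac{2n+4}hCp-3N+\frac{2n-2}h(F-2h)p.
\end{aligned}$$
Now $\operatorname{div}(CI_ap)=\langle\operatorname{div}C,I_ap\rangle+\operatorname{tr}(CI_a\nabla^2h)$. By (2) and (7), the two terms are
$$\begin{aligned}
\langle\operatorname{div}C,I_ap\rangle&=\frac{2n+4}h\langle p,CI_ap\rangle-3\langle N,I_ap\rangle+(4n-4)\rho\,(f_a-2h\delta_{a0}),\\
\operatorname{tr}(CI_a\nabla^2h)&=\operatorname{tr}\big(I_a(C^2+\rho C)\big)+\operatorname{tr}\big(I_a(\bar F-2h)C\big)\\
&=\delta_{a0}\,\tau+(4-4n)\rho\,(f_a-2h\delta_{a0}).
\end{aligned}$$
Adding them gives the first formula.

For the second, apply $\xi_s$ to (5) and use (8):
$$2h\Delta f_s=\frac{2n+4}h\langle G_s,p\rangle-8nhf_s.$$
Since $G_s=2h\nabla f_s+I_sFp$, it follows that
$$\operatorname{div}_hG_s=-8nhf_s+\operatorname{tr}(I_sF\nabla^2h)+2\langle\nabla f_s,p\rangle+\sum_a\langle\nabla f_a,I_sI_ap\rangle.$$
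By (9), the first two terms add up to $-4\rho f_s$. Since $I_sI_a+2\delta_{as}=\bar I_aI_s$, the last two add up to
$$\Big\langle\sum_aI_a\nabla f_a,\,I_sp\Big\rangle=\langle N,I_sp\rangle+4\rho f_s.\qquad\square$$

**Proposition 2.** *The vector field*
$$Y=3h^2\,\nabla\big(|F|^2/h\big)-2C\bar Fp$$
*is globally defined on $M$ and satisfies*
$$2h\operatorname{div}_hY\ \ge\ \sum_a|G_a|^2.$$

*Proof.* A rotation of the local triple $(\eta_s)$ rotates $(\xi_s)$ and $(I_s)$ in the same way. It therefore leaves $F$, $C$ and $Y$ unchanged, so $Y$ is global.

By (6),
$$\sum_af_aG_a=h\nabla|F|^2-|F|^2p=h^2\nabla\big(|F|^2/h\big). \tag{10}$$
Hence $Y=\sum_af_aZ_a$ with $Z_a=3G_a-2C\bar I_ap$. Explicitly,
$$Z_0=G_0=Cp,\qquad Z_s=3G_s+2CI_sp.$$
Lemma 1 gives $\operatorname{div}_hZ_a=\delta_{a0}\tau-3\langle N,I_ap\rangle$ for all four values of $a$. Using $2h\nabla f_a=G_a+\bar I_aFp$ and $2hN=\sum_aI_aG_a$, we obtain
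$$\begin{aligned}
2h\operatorname{div}_hY&=2hf\tau-3\sum_a\langle G_a,\bar I_aFp\rangle+\sum_a\langle Z_a,\,G_a+\bar I_aFp\rangle\\
&=2hf\tau-2\sum_a\langle CI_ap,I_aFp\rangle+\sum_a\langle Z_a,G_a\rangle.
\end{aligned} \tag{11}$$

Only the real part of $F$ contributes to the middle sum, because $C$ is symmetric. For example, the coefficient of $f_1$ in that sum is
$$\langle Cp,I_1p\rangle-\langle CI_1p,p\rangle-\langle CI_2p,I_3p\rangle+\langle CI_3p,I_2p\rangle=0.$$
The coefficients of $f_2$ and $f_3$ vanish by cyclic permutation. Thus the sum equals $2hf\rho\operatorname{tr}(CP)$, where $P$ is the orthogonal projection onto the span of $p,I_1p,I_2p,I_3p$.

At each point put $B=C+\rho(1-P)$, so that $BI_sp=CI_sp$. By (7),
$$\operatorname{tr}B^2=\operatorname{tr}C^2+2\rho\operatorname{tr}C-2\rho\operatorname{tr}(CP)+(4n-4)\rho^2=\tau-2\rho\operatorname{tr}(CP).$$
This also holds where $p=0$, since $\rho=0$ there. So (11) becomes
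$$2h\operatorname{div}_hY=2hf\operatorname{tr}B^2+|G_0|^2+\sum_s\big(2\langle BI_sp,G_s\rangle+3|G_s|^2\big). \tag{12}$$

By the definition of $f$, we have $2hf\ge\frac12|p|^2$. The vectors $I_sp$ are orthogonal and have length $|p|$, so Bessel's inequality gives
$$2hf\operatorname{tr}B^2\ge\frac12\sum_s|BI_sp|^2.$$
Substituting in (12) and completing the square,
$$2h\operatorname{div}_hY\ \ge\ \sum_a|G_a|^2+\frac12\sum_s|BI_sp+2G_s|^2.\qquad\square$$

Since $M$ is compact, the divergence theorem gives $\int_Mh^{-2n-4}\operatorname{div}_hY\,dv_g=0$. By Proposition 2, all $G_a$ vanish identically.

## 4. Proof of the Theorem

### An eigenfunction

Since $G_a=0$, formulas (6) and (8) give
$$2h\nabla f=Fp,\qquad I_s\nabla f_s=\nabla f,\qquad \xi_sf=f_s. \tag{13}$$
By (10), the horizontal gradient of $|F|^2/h$ vanishes. The distribution $H$ is bracket generating and $M$ is connected, so
$$|F|^2=2ch\quad\text{for a constant }c>0. \tag{14}$$

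Take the divergence of the first equation in (13):
$$2h\Delta f+2\langle\nabla f,p\rangle=\sum_a\langle\nabla f_a,I_ap\rangle+\operatorname{tr}(F\nabla^2h).$$
By (13), $\langle\nabla f,p\rangle=\rho f$ and $\langle\nabla f_s,I_sp\rangle=-\rho f$. With (9), this gives $2h\Delta f=4n|F|^2-8nhf$. Thus, by (14),
$$\Delta f=-4n(f-c).$$
Also, (3) and (13) give $\Delta f=\operatorname{div}(I_s\nabla f_s)=4n\,\xi_s^2f$ for each $s$. Therefore
$$\Delta_g(f-c)=-(4n+3)(f-c).$$

If $f\equiv c$, then $Fp=0$ by (13). Since $F$ is invertible, $p=0$ and $h$ is constant. This is case 1.

Otherwise, (B) shows that $(M,g)$ is the unit sphere in $\mathbb R^{4n+4}$ and that $f-c$ is a nonzero linear function.

### The structure on the sphere

The cone is now $\mathbb R^{4n+4}\setminus\{0\}$, so each local parallel triple $(J_s)$ consists of constant matrices. At a point $x$, the triple is determined by $J_sx=\xi_s$, by $J_s|_H=I_s$, and by the quaternion relations. Hence two overlapping triples differ by a rotation. By connectedness, one constant triple defines the qc structure on the whole sphere, which is therefore the standard one.

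Identify $\mathbb R^{4n+4}$ isometrically with $\mathbb H^{n+1}$ so that $J_1,J_2,J_3$ are left multiplication by $i,j,k$ and
$$f=c+\beta\operatorname{Re}x_0,\qquad\beta>0.$$
Since $f>0$, we have $\beta<c$. Write $\beta/c=\tanh t$. The functions $f_s=\xi_sf$ are the three imaginary components of $-\beta x_0$. So (14) gives
$$h=\frac{|c+\beta x_0|^2}{2c}=\kappa|w|^2,\qquad w=\cosh t+x_0\sinh t,$$
for a constant $\kappa>0$.

### The automorphism

As an $\operatorname{Im}\mathbb H$-valued form, $\eta=dx\cdot\bar x=\sum_\alpha dx_\alpha\,\bar x_\alpha$. Put
$$y=(\sinh t+x_0\cosh t,\ x_1,\dots,x_n),\qquad \Phi_t(x)=w^{-1}y.$$
On the sphere, $|y|=|w|$ and $dy\cdot\bar y-dw\,\bar w=\eta$. The map $\Phi_t$ is a diffeomorphism of the sphere with inverse $\Phi_{-t}$, and
$$\Phi_t^*\eta=w^{-1}(dy\cdot\bar y-dw\,\bar w)\,\bar w^{-1}=|w|^{-2}\,w^{-1}\eta\,w.$$
Conjugation by $w$ is a rotation of $\operatorname{Im}\mathbb H$. Hence $\Phi_t$ is a conformal qc automorphism, and $h^{-1}\eta$ equals $\kappa^{-1}\Phi_t^*\eta$ up to an $SO(3)$-valued function. This is case 2.

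In both cases, $h^{-1}\eta$ is a constant multiple of a locally 3-Sasakian structure, namely $\eta$ or $\Phi_t^*\eta$. The Theorem is proved. $\blacksquare$

## References

[Biq] O. Biquard, *Métriques d'Einstein asymptotiquement symétriques*, Astérisque 265 (2000).

[BG] C. P. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[IMV10] S. Ivanov, I. Minchev and D. Vassilev, *Extremals for the Sobolev inequality on the seven-dimensional quaternionic Heisenberg group and the quaternionic contact Yamabe problem*, J. Eur. Math. Soc. 12 (2010), 1041–1067.

[IMV12] S. Ivanov, I. Minchev and D. Vassilev, *The optimal constant in the $L^2$ Folland–Stein inequality on the quaternionic Heisenberg group*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 635–652.

[IMV14] S. Ivanov, I. Minchev and D. Vassilev, *Quaternionic contact Einstein structures and the quaternionic contact Yamabe problem*, Mem. Amer. Math. Soc. 231 (2014), no. 1086.

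[IMV23] S. Ivanov, I. Minchev and D. Vassilev, *Solution of the qc Yamabe equation on a 3-Sasakian manifold and the quaternionic Heisenberg group*, Anal. PDE 16 (2023), 839–860; arXiv:1504.03142.

[JL] D. Jerison and J. M. Lee, *Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem*, J. Amer. Math. Soc. 1 (1988), 1–13.

[L] D. Lin, *Classification of finite energy positive solutions to Yamabe-type equation on the fifteen dimensional octonionic Heisenberg group*, arXiv:2609.17072.

[O62] M. Obata, *Certain conditions for a Riemannian manifold to be isometric with a sphere*, J. Math. Soc. Japan 14 (1962), 333–340.

[O71] M. Obata, *The conjectures on conformal transformations of Riemannian manifolds*, J. Differential Geom. 6 (1971), 247–258.

[W15] X. Wang, *On a remarkable formula of Jerison and Lee in CR geometry*, Math. Res. Lett. 22 (2015); arXiv:1308.5182.

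[W21] X. Wang, *Uniqueness results on a geometric PDE in Riemannian and CR geometry revisited*, arXiv:2106.07126.

[Y] Z. Yang, *Extremals and stability for the Folland–Stein inequality on H-type groups*, arXiv:2609.30531.
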